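\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^{N-1}}
\def\1{\mathbf{1}}
\def\W{\mathcal{W}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\ov{\overline}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Spreading dynamics for the Lotka-Volterra system with strong competition: the critical case of equal speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study two strongly competing species in $\R^N$, $N\ge2$, which start from general, possibly unbounded, sets and have the same Fisher-KPP speed. Their single-species spreading speeds may then agree on open sets of directions. This happens for all bounded supports and is excluded from the known results. We give an explicit condition on the unbounded directions which is necessary and sufficient for the stronger species to have a spreading set for all supports with these directions, and we compute this set. For bounded supports, the species with the smaller diffusion rate takes the whole leading front. If the diffusion rates are also equal, the winner depends on the direction and on the data. We prove that a limit shape then exists generically, and that it need not be a ball: the directions won by a species can approximate any closed subset of the sphere.
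\end{abstract}

\section{Introduction and main results}

We consider the competition-diffusion system
\begin{equation}\label{LV}
\begin{cases}
u_t=d\Delta u+ru(1-u-av),& t>0,\ x\in\R^N,\\
v_t=\Delta v+v(1-v-bu),& t>0,\ x\in\R^N,
\end{cases}
\end{equation}
with $N\ge2$, positive parameters, and $(u,v)(0,\cdot)=(\1_U,\1_V)$ for disjoint measurable sets $U$, $V$. When alone, the species have the Fisher-KPP speeds $c_u=2\sqrt{dr}$ and $c_v=2$. Our aim is to find how they share the space at large times when $c_u=c_v$.

We write $B_R(x)$ for open balls and $B_R=B_R(0)$. We say that $u\to\ell$ \emph{at a point} $z$ if $u(t_n,x_n)\to\ell$ whenever $t_n\to+\infty$ and $x_n/t_n\to z$. Convergence \emph{in a set} means convergence at each of its points; for an open set, this is locally uniform convergence of $u(t,t\,\cdot)$. A set $\cS$ equal to the interior of its closure is the \emph{spreading set} of $u$ if $u\to1$ in $\cS$ and $u\to0$ outside $\ov\cS$. The same terms are used for $v$.

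\subsection{Known results for a single species}

Following Hamel and Rossi \cite{HR}, let $U_\rho=\{x\in U:\dist(x,\partial U)\ge\rho\}$ and
$$\mathcal B(U)=\Big\{e\in\Sp:\liminf_{\tau\to+\infty}\frac{\dist(\tau e,U)}\tau>0\Big\},\quad
\cU(U)=\Big\{e\in\Sp:\lim_{\tau\to+\infty}\frac{\dist(\tau e,U)}\tau=0\Big\}.$$
These are the bounded and unbounded directions of $U$. Put $\cC_U=\R^+\cU(U)\cup\{0\}$. Suppose that, for some $\rho,\alpha>0$,
\begin{equation}\label{adm}
U_\rho\ne\emptyset,\quad V_\alpha\neq\emptyset,\quad \mathcal B(U)\cup\cU(U_\rho)=\mathcal B(V)\cup\cU(V_\alpha)=\Sp.
\end{equation}
By \cite{HR}, the spreading set and the spreading speeds of $u$ in the absence of $v$ are
$$\W_u=\cC_U+B_{c_u},\qquad w_u(e)=\frac{c_u}{\dist(e,\cC_U)}\in[c_u,+\infty].$$
Define $\W_v$ and $w_v$ likewise. By comparison, the solution of \eqref{LV} satisfies
\begin{equation}\label{super}
u\to0\ \text{ outside }\ov{\W_u},\qquad v\to0\ \text{ outside }\ov{\W_v}.
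\end{equation}

We also need the logarithmic delay of the equation
\begin{equation}\label{KPP}
\varphi_t=\Delta\varphi+\varphi(1-\varphi),\qquad\varphi(0,\cdot)=\1_W.
\end{equation}
Set
$$k=\frac{N+2}2,\qquad m(t)=2t-k\ln t.$$
If $W$ is a ball, the front lies at $|x|=m(t)+O(1)$. This is due to Bramson \cite{Br} for $N=1$ and G\"artner \cite{Ga} for all $N$; see also \cite{Du,HNRR,RRR}. We only use the following consequence: if $N\ge1$ and $W$ contains a ball, then
\begin{equation}\label{gartner}
\liminf_{t\to+\infty}\ \inf_{|x|\le m(t)}\varphi(t,x)>0.
\end{equation}

\subsection{Interaction of two species}

We always assume
\begin{itemize}
\item[\bf(A1)] $a>1$ and $b>1$.
\end{itemize}
By Gardner \cite{Gar} and Kan-on \cite{Kan}, \eqref{LV} then has a front $(\Phi,\Psi)(x\cdot e-c_{uv}t)$ with $-c_v<c_{uv}<c_u$, $\Phi'<0<\Psi'$, and limits $(1,0)$ at $-\infty$ and $(0,1)$ at $+\infty$. We take $u$ to be the stronger species:
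\begin{itemize}
\item[\bf(A2)] $c_{uv}>0$.
\end{itemize}
For given $d,r,a$ this holds when $b$ is large, see \cite[Remark 1.2]{PWZ}. Bao and Guo \cite[Proposition 1.1]{BG} proved that there is $\rho>0$ such that
\begin{equation}\label{rho}
(u,v)(t,\cdot)\to(1,0)\ \text{ locally uniformly as $t\to+\infty$, if } U=B_\rho,\ V=\R^N\setminus B_\rho.
\end{equation}
We fix this $\rho$, and call $(U,V)$ \emph{admissible} if \eqref{adm} holds for some $\alpha>0$.

For $c_u\ne c_v$, the invasion of empty space was described in \cite{Car,PWZ} on the line, and in \cite{BG} for bounded supports in $\R^N$. The work closest to ours is that of Guo \cite{G} on admissible supports. For $z\in\R^N$ and $E\subset\Sp$, let
$$\cK(z)=\bigcup_{0\le\tau<1}B_{(1-\tau)c_{uv}}(\tau z),\qquad
\cS(E)=(\cC_U+B_{c_{uv}})\cup\bigcup_{e\in E\setminus\cU(U)}\cK\big(w_u(e)e\big).$$
Theorem 1.8 of \cite{G} identifies the spreading set of $u$ as $\cS(\{w_u\ge w_v\})$, under a star-shapedness hypothesis and the condition
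\begin{equation}\label{CA}
\ov{\{w_u>w_v\}}=\{w_u\ge w_v\}.
\end{equation}
The behavior when \eqref{CA} fails is left open in \cite{G}. The example given there is the critical case
\begin{itemize}
\item[\bf(A3)] $dr=1$, that is, $c_u=c_v=2$.
\end{itemize}
Indeed, define the open sets
$$\cP_U=\{e\in\Sp:\ e\cdot\nu<0\text{ for all }\nu\in\cU(U)\},\qquad \cP=\cP_U\cap\cP_V.$$
Under (A3), $w_u=w_v=2$ on $\cP$, which is the whole sphere for bounded supports.

\subsection{Main results}

From now on, (A1)--(A3) hold. Define
$$E_-=\begin{cases}\{w_u>w_v\}\cup\cP_V&\text{if }d<1,\\ \{w_u>w_v\}&\text{if }d\ge1,\end{cases}\qquad
E_+=\begin{cases}\{w_u\ge w_v\}&\text{if }d\le1,\\ \{w_u\ge w_v\}\setminus\cP_U&\text{if }d>1.\end{cases}$$
Then $E_-\subset E_+$. We replace \eqref{CA} by the condition
\begin{equation}\label{H}
\cS(E_-)=\cS(E_+),
\end{equation}
which involves the supports only through $\cU(U)$ and $\cU(V)$.

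\begin{theorem}\label{T1}
For every admissible pair,
\begin{equation}\label{main}
(u,v)\to(1,0)\ \text{ in }\cS(E_-),\qquad(u,v)\to(0,1)\ \text{ in }\W_v\setminus\ov{\cS(E_+)},
\end{equation}
and $u\to0$ outside $\ov{\cS(E_+)}$. If \eqref{H} holds, then $\cS_u:=\cS(E_-)$ is the spreading set of $u$. In this case $v\to1$ in $\cS_v:=\W_v\setminus\ov{\cS_u}$, and $v\to0$ outside $\ov{\cS_v}$, except possibly at the points $w_v(e)e$ with $e\in{\rm int}(E_+)\setminus E_-$.
\end{theorem}

\begin{corollary}\label{C1}
Condition \eqref{H} holds in each of the following cases:
\begin{itemize}
\item[\rm(i)] \eqref{CA} holds;
\item[\rm(ii)] $d>1$ and $\cU(U)\cap\cU(V)=\emptyset$;
\item[\rm(iii)] $d<1$, $\cU(U)\cap\cU(V)=\emptyset$, and $\cU(V)$ lies either in an open hemisphere or in no closed hemisphere.
\end{itemize}
In particular it holds whenever $d\ne1$ and $V$ is bounded. If both supports are bounded, the spreading sets of $u$ and $v$ are $B_2$ and $\emptyset$ for $d<1$, and $B_{c_{uv}}$ and $B_2\setminus\ov{B_{c_{uv}}}$ for $d>1$.
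\end{corollary}

Condition \eqref{H} is optimal for every $d$ and every choice of unbounded directions.

\begin{theorem}\label{T2}
Let $X,Y\subset\Sp$ be closed, possibly empty. Then $u$ has a spreading set for every admissible pair with $\cU(U)=X$, $\cU(V)=Y$ if and only if \eqref{H} holds. If \eqref{H} fails and $d\ne1$, there are such a pair and a ball on which $(u,v)(t,t\,\cdot)$ tends uniformly to $(1,0)$ along one sequence of times and to $(0,1)$ along another.
\end{theorem}

When $d=r=1$, the winner in the directions of $\cP$ is selected by the sizes of the two tails.

\begin{theorem}\label{T3}
Let $d=1$ and let $(U,V)$ be admissible. The limit
$$(A_u,A_v)(e)=\lim_{t\to+\infty}t^{k-1/3}\exp(t^{1/3})\,(u,v)\big(t,(2t+t^{1/3})e\big)$$
exists locally uniformly in $\cP$, and $A_u$, $A_v$ are continuous and positive. Let
$$\Lambda=(b-1)A_u-(a-1)A_v.$$
Then \eqref{main} remains true with $E_-$ and $E_+$ replaced by
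$$\widetilde E_-=E_-\cup\{\Lambda>0\},\qquad\widetilde E_+=E_+\setminus\{\Lambda<0\}.$$
Moreover, neither $u$ nor $v$ tends to $0$ at any point $2e$ with $e\in\cP$.
\end{theorem}

Thus the losing species survives at the leading front, and for $d=1$ it is natural to disregard the interfaces. We call $\cS=\cS(E)$ the \emph{limit shape} if $(u,v)$ tends to $(1,0)$ in $\cS$, to $(0,1)$ in $\W_v\setminus\ov\cS$, and to $(0,0)$ outside $\ov{\cS\cup\W_v}$. By Theorem~\ref{T3} and \eqref{super}, it exists when $\cS(\widetilde E_-)=\cS(\widetilde E_+)$.

\begin{theorem}\label{T4}
Let $d=1$.
\begin{itemize}
\item[\rm(i)] Let $(U_s,V_s)_{0\le s\le1}$ be admissible, with $V_s$ bounded and $\cU(U_s)$ independent of $s$. Assume that $U_s\subset U_{s'}$ and $V_s\supset V_{s'}$ for $s<s'$, one of the two differences having positive measure. Then, for all but countably many $s$, the limit shape exists and equals $\cS(\widetilde E_-)$.
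\item[\rm(ii)] For every nonempty closed $K\subset\Sp$ and $\eps>0$, there are bounded supports with limit shape $\cS(E)$, where $E$ contains $K$ and lies in the $\eps$-neighborhood of $K$.
\item[\rm(iii)] If $U=B_{2\rho}(Le_1)$ and $V=B_{2\rho}(-Le_1)$ with $L$ large, the limit shape is $\cS(\{e:e\cdot e_1>\mu\})$ for some $\mu\in(-1,1)$.
\end{itemize}
\end{theorem}

\subsection{Comments on Theorems \ref{T1}--\ref{T4}}

Under \eqref{H}, the spreading speed of $u$ in the direction $e$ is $\sup\{c:ce\in\cS_u\}$, by \eqref{geo} below. For bounded $U$, the radius of $\cS(E)$ at angular distance $\theta$ from $E$ is
$$\frac{c_{uv}}{\cos\big((\theta_0-\theta)^+\big)},\qquad\theta_0=\arccos\frac{c_{uv}}2.$$
So for $d=1$ a single compactly supported datum can produce all speeds between $c_{uv}$ and $2$, although \eqref{LV} is isotropic. Angular sectors are known to arise in stochastic competition models, see \cite{KL}; here they are selected by the initial data.

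When \eqref{H} fails, more information on the supports may still decide the outcome.

\begin{proposition}\label{P1}
Let $(U,V)$ be admissible, and let $\{x_1<-L\}\subset H\subset\{x_1<L\}$ for some $L>0$.
\begin{itemize}
\item[\rm(i)] If $U$ is bounded and $V=H$, the spreading set of $u$ is $\cK(2e_1)$ for $d<3/(N+2)$, and $B_{c_{uv}}$ for $d>3/(N+2)$.
\item[\rm(ii)] If $U=H$, $V$ is bounded and $d>(N+2)/3$, then $v$ does not tend to $0$ at $2e_1$.
\end{itemize}
\end{proposition}

In (ii), $\{w_u>w_v\}=\Sp\setminus\{e_1\}$, the hypotheses of \cite[Theorem 1.8]{G} hold, and $\cS_v=\emptyset$. Hence the exceptional points in Theorem~\ref{T1} cannot be dropped, and they must also be excepted from the assertion on $v$ in \cite{G}.

We do not treat $c_u\ne c_v$. We also leave open the value $d=3/(N+2)$ in Proposition~\ref{P1}, and whether the countable exceptional set in Theorem~\ref{T4}(i) is always empty.

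Some tools are borrowed. The barriers of Lemma~\ref{Lcone} are variants of those of Fife and McLeod \cite{FM}, with the weights used in \cite{BG}. Viewing the region behind a KPP front as an absorbing boundary is the method of \cite{HNRR}. Matching at a distance $t^\gamma$ ahead of the front comes from \cite{NRR}, and a direction-dependent amplitude was obtained for the scalar equation in \cite{RRR}.

\medskip
\noindent\textbf{Outline of the paper.} Section 2 contains the estimates on the bistable interface and on the leading edge. The results above are proved in Section 3.

\section{Preliminaries}

We have $0<u,v\le1$ for $t>0$, with uniform parabolic estimates for $t\ge1$. So translates of $(u,v)$ with times tending to infinity converge, along subsequences, to entire solutions. The comparison principle holds for the order in which $u$ increases and $v$ decreases. Distances between values of $(u,v)$ are taken in the maximum norm.

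By \eqref{adm}, $\cU(U)=\cU(U_\rho)$, and this set contains every limit of $x/|x|$ with $x\in U$, $|x|\to\infty$. Therefore
\begin{gather}
\dist(tz,U_\rho)=o(t)\quad\text{for }z\in\cC_U,\label{near}\\
e\in\cP_U\ \Longrightarrow\ x\cdot e\le C-c|x|\ \text{ on $U$, for some }c,C>0.\label{polar}
\end{gather}
The same holds for $V$ and $V_\alpha$.

The set $\cS=\cS(E)$ is a union of open convex sets containing $B_{c_{uv}}$. Hence
\begin{equation}\label{geo}
\cK(z)\subset\cS\quad\text{for every }z\in\ov\cS.
\end{equation}
In particular $\tau\ov\cS\subset\cS$ for $0\le\tau<1$, so $\cS$ is the interior of its closure. Also $\cS(E)=\cS(\ov E)$, by continuity of $w_u$.

We first localize the usual bistable barriers.

\begin{lemma}\label{Lcone}
Let $\eps>0$, $c>0$ and $c\ne c_{uv}$. There are $\delta\in(0,\eps)$ and $R>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] Let $c>c_{uv}$ and $\mathbf s\in\{(1,0),(0,1)\}$. Let $\Omega\subset(1,\infty)\times\R^N$ be open, $(t_0,x_0)\in\Omega$, and
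$$\Gamma=\{t\le t_0,\ |x-x_0|\le R+c(t_0-t)\}.$$
If $|(u,v)-\mathbf s|\le\delta$ on $\Gamma\cap\partial\Omega$, then $|(u,v)(t_0,x_0)-\mathbf s|\le\eps$.
\item[\rm(ii)] Let $c<c_{uv}$ and $t_0>0$. If $|(u,v)(t_0,\cdot)-(1,0)|\le\delta$ in $B_R(x_0)$, then $|(u,v)(t,x)-(1,0)|\le\eps$ for $|x-x_0|\le c(t-t_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take smooth $p_1,p_2\ge1$ with $(p_1,p_2)=(2a,1)$ near $-\infty$ and $(1,2b)$ near $+\infty$. Put $\Phi_\delta=\Phi+\delta p_1$ and $\Psi_\delta=\Psi-\delta p_2$. For $c'\ne c_{uv}$,
\begin{align*}
-c'\Phi_\delta'-d\Phi_\delta''-r\Phi_\delta(1-\Phi_\delta-a\Psi_\delta)&=(c'-c_{uv})|\Phi'|+\delta g_1+O(\delta^2),\\
c'\Psi_\delta'+\Psi_\delta''+\Psi_\delta(1-\Psi_\delta-b\Phi_\delta)&=(c'-c_{uv})\Psi'+\delta g_2+O(\delta^2).
\end{align*}
Here $(g_1,g_2)$ is bounded, and tends to $(ra,b-1)$ at $-\infty$ and to $(r(a-1),b)$ at $+\infty$. So if $\delta$ is small and has the sign of $c'-c_{uv}$, both expressions have this sign and are bounded away from $0$.

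Fix a small $\delta>0$ and let $\zeta=L+c|t-t_0|-\sqrt{L+|x-x_0|^2}$. We have $|\Delta\zeta|\le N/\sqrt L$ and $|\nabla\zeta|\le1$ everywhere, and $1-|\nabla\zeta|^2\le4/L$ where $\zeta\le L/2$. The second derivatives of the profiles vanish at infinity. Thus, for large $L$:
\begin{itemize}
\item $(\Phi_\delta,\Psi_\delta)(\zeta)$ is a strict supersolution for $t\le t_0$ if $c>c_{uv}$;
\item $(\Phi_{-\delta},\Psi_{-\delta})(-\zeta)$ is a strict subsolution for $t\le t_0$, and also for $t\ge t_0$ if $c<c_{uv}$.
\end{itemize}
Use the first pair when $\mathbf s=(0,1)$, and the second otherwise. If $R$ is large, it is strictly ordered with $(u,v)$ on $|x-x_0|=R+c|t-t_0|$, since its components lie outside $[0,1]$ there. It is also strictly ordered with $(u,v)$ wherever $(u,v)$ is within $\delta$ of the relevant state. At a first contact point the touching component is nonnegative, so the competitive structure contradicts the strict differential inequality. The order therefore holds in $\Gamma\cap\Omega$ in case (i), and in the forward cone in case (ii). Finally $\zeta\ge L-\sqrt L$ for $|x-x_0|\le c|t-t_0|$, which gives both conclusions if $\delta$ is small and $L$ is large.
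\end{proof}

Next, competition leaves no empty region in $\W_u\cup\W_v$.

\begin{lemma}\label{Locc}
Let $z\in\W_u\cup\W_v$. If one species tends to $0$ at $z$, the other tends to $1$ at $z$.
\end{lemma}

\begin{proof}
By \eqref{near} there is $c<2$ such that, for $t$ large and $x/t$ near $z$, we can write $x=x_0+(t-1)q$ with $x_0\in U_\rho\cup V_\alpha$ and $|q|\le c$. Let $\chi>0$ be the principal Dirichlet eigenfunction of $-\Delta$ in $B_R$, with eigenvalue $\lambda_R$. Put $\chi_D(x')=\chi(x')\exp(q\cdot x'/2D)$ and
$$I(s)=\int_{B_R}(u\chi_d+v\chi_1)\,dx',$$
where $u,v$ are evaluated at $(s,x_0+sq+x')$. Integration by parts and (A3) give
$$I'\ge\int_{B_R}\frac1d\Big(1-\frac{c^2}4-d^2\lambda_R-u-av\Big)u\chi_d+\Big(1-\frac{c^2}4-\lambda_R-v-bu\Big)v\chi_1 .$$
Fix $R$ large. For $s\ge1$, the gradient bounds show that $u$ and $v$ are uniformly small on the ball when $I(s)$ is small, and then $I'(s)\ge0$. Also $I(1)$ has a positive lower bound independent of $x_0$ and $q$. Hence so has $I(t-1)$, and Harnack's inequality gives $(u+v)(t,x)\ge\eta>0$.

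If $u\to0$ at $z$, then any limit of translates by $(t_n,x_n)$, with $x_n/t_n\to z$, has the form $(0,v_\infty)$. Here $v_\infty$ is an entire Fisher-KPP solution with $\eta\le v_\infty\le1$, so $v_\infty\equiv1$. The other case is symmetric.
\end{proof}

The remaining lemmas concern scalar equations and hold for all $N\ge1$. We use the variables
$$y=|x|-2t,\qquad\xi=|x|-m(t),\qquad\xi_e=x\cdot e-m(t).$$
A \emph{cone around $e$} is a set $Q=\{t\ge T,\ |x/t-2e|\le\beta\}$ with $T\ge1$ and $0<\beta\le1$. Let
$$G(t,x)=t^{-N/2}\exp\Big(t-\frac{|x|^2}{4t}\Big)=t\exp\Big(-\xi-\frac{y^2}{4t}\Big)=t\exp\Big(-\xi_e-\frac{|x-2te|^2}{4t}\Big)$$
and $\cL f=f_t-\Delta f+\frac xt\cdot\nabla f$. Then
\begin{equation}\label{L}
(\partial_t-\Delta-1)(Gf)=G\,\cL f,\qquad\cL\,|x/t-2e|^2=-2N/t^2.
\end{equation}

\begin{lemma}\label{Llin}
Let $\eta>0$ and $\cL_\eta=\cL+\eta\1_{\{\xi\le0\}}$. Let $f$ be a bounded $C^{1,2}$ function in a cone $Q$ around $e$, with $\cL_\eta f\le0$ wherever $f>0$. Then, in a smaller cone around $e$:
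\begin{itemize}
\item[\rm(i)] $f\le C(1+\xi)/t$ for $\xi\ge0$;
\item[\rm(ii)] if $f\le0$ on $Q\cap\{y=t^{1/3}\}$, then $tf^+\to0$ as $t\to+\infty$, uniformly for bounded $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a nondecreasing $h\in C^2(\R)$, constant on $(-\infty,-1]$, with $h(\xi)=h_0+\xi+\sqrt{1+\xi}$ for $\xi\ge0$. Increase $h_0$ so that $h\ge1$ and $\eta h-h''\ge1$ for $\xi\le0$. Since $|x|\ge t$ in $Q$, for large $t$ we have
\begin{align*}
t\,\cL_\eta\frac{h(\xi)}t&=-h''+\eta\1_{\{\xi\le0\}}h+\frac{\xi h'-h}t+\Big(\frac{k-k\ln t}t-\frac{N-1}{|x|}\Big)h'\\
&\ge\frac14(1+\xi^+)^{-3/2}-\frac Ct\big(\sqrt{1+\xi^+}+\ln t\big).
\end{align*}
Let $H_1=(1-t^{-1/8})h(\xi)/t$ and $H_2=t^{-1/8}h(\xi)/t$. For $\xi\le2t^{1/3}$, the last line is at least $ct^{-1/2}$, while $h/t=O(t^{-2/3})$. So $\cL_\eta H_i\ge t^{-2}$ there, for $i=1,2$ and $t$ large. For $\xi\ge2t^{1/3}$ and $t$ large,
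$$t^2\cL_\eta H_1\ge\tfrac18t^{-1/8}\xi-C(\sqrt{1+\xi}+\ln t)\ge1.$$

Fix $T'$ large. For unit vectors $e'$ with $|e'-e|\le\beta/4$, consider the cone $Q'=\{t\ge T',\ |x/t-2e'|\le\beta/2\}\subset Q$ and the functions
$$\ov f_i=MH_i+4\beta^{-2}\|f\|_\infty\,|x/t-2e'|^2.$$
For $M$ large, independent of $e'$, they dominate $f$ on the parabolic boundary of $Q'$. By \eqref{L}, $\cL_\eta\ov f_1>0$ in $Q'$ and $\cL_\eta\ov f_2>0$ in $Q'\cap\{y\le t^{1/3}\}$. The maximum principle gives $f\le\ov f_1$ in the first set and, in case (ii), $f\le\ov f_2$ in the second. Now take $e'=x/|x|$, so that $|x/t-2e'|^2=y^2/t^2$. This term is $O((1+\xi)/t)$ for $\xi\ge0$, and $o(1/t)$ for bounded $\xi$.
\end{proof}

\begin{lemma}\label{Lup}
Let $\varphi$ solve \eqref{KPP}, where $W$ contains a ball and $x\cdot e\le C-c|x|$ on $W$, with $c>0$. In a cone around $e$, $\varphi/G$ is bounded and
\begin{equation}\label{up}
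\varphi\le C(1+\xi)G/t\le C(1+\xi)e^{-\xi}\quad\text{for }\xi\ge0.
\end{equation}
Moreover $\varphi\le Ce^{-\xi/2}$ for large $t$ and all $x$ with $x/|x|$ near $e$.
\end{lemma}

\begin{proof}
Comparison with the linear equation gives $f:=\varphi/G\le\int_W\exp(x\cdot x'/2t)\,dx'$, which is bounded for $x/2t$ near $e$. Since $\cL f+\varphi f=0$, \eqref{gartner} and Lemma~\ref{Llin}(i) give \eqref{up}. The last claim follows when $y\le\beta t$ with $\beta$ small. For $y\ge\beta t$, use the supersolutions $C\exp(2t-x\cdot e')$ with $e'$ near $e$. They give $\varphi\le Ce^{-y}\le Ce^{-\xi/2}$.
\end{proof}

The matching lower bound allows for a competitor.

\begin{lemma}\label{Llow}
Let $C_0,\kappa>0$, and let $\varphi>0$ satisfy
$$\varphi_t\ge\Delta\varphi+\varphi\big(1-\varphi-C_0e^{-\kappa\xi_e}\big)$$
in a cone $Q$ around $e$. There are $c,L_0>0$ such that, for large $t$,
$$\varphi\ge c\,\xi_e\,e^{-\xi_e}\quad\text{if }\xi_e\ge L_0\text{ and }|x-2te|\le2t^{1/3}.$$
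This is uniform for $e$ in a compact set on which the hypothesis holds with the same constants.
\end{lemma}

\begin{proof}
We may assume $\kappa\le1/2$. Choose $M\ge1$ with $(C_0+2)se^{-\kappa s}\le\frac M8s^{-3/2}$ for all $s>0$. Let $g(s)=s-M\sqrt s$ for $s\ge M^2$ and $g(s)=0$ otherwise. Set
$$f=(1+t^{-1/8})\frac{g(\xi_e)}t-\frac5\beta\,|x/t-2e|^2.$$
For large $t$, $f<0$ on the lateral boundary of $Q$. Where $f>0$, we have $s:=\xi_e>M^2$ and $Gf\le2se^{-s}\le2e^{-\kappa s}$. There also
$$t\,\cL\frac gt=-g''+\frac{sg'-g}t+\frac{k-k\ln t}t\,g'\le-\frac M4s^{-3/2}+\frac{M\sqrt s}{2t}.$$
Consequently
$$t\big(\cL f+(C_0+2)e^{-\kappa s}f\big)\le(1+t^{-1/8})\Big(-\frac M8s^{-3/2}+\frac{M\sqrt s}{2t}\Big)-\frac{g(s)}{8t^{9/8}}+\frac{10N}{\beta t}.$$
The right side is negative for $t\ge T'$, with $T'$ large. Indeed, the term in $s^{-3/2}$ dominates for $s\le t^{1/3}$, and the term in $g(s)\ge s/2$ dominates for $s\ge t^{1/3}$. Thus $cGf$ is a subsolution in $\{f>0\}$ for every $c\in(0,1]$. Choose $c$ so that $cGf\le\varphi$ at time $T'$. The comparison principle gives $\varphi\ge cGf$ in $Q$ at all later times. The claim follows with $L_0=4M^2$, from the last expression of $G$.
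\end{proof}

\begin{lemma}\label{Lwin}
Let $D>0$, and let $0<\varphi\le1$ solve $\varphi_t=D\Delta\varphi+D^{-1}\varphi(1-\varphi-p)$ in $[1,\infty)\times\R^N$, with $p\ge0$ bounded and Lipschitz. Suppose that, in a cone around $e$,
$$p\le C\exp\big(-\kappa(x\cdot e-2t+\ell\ln t)\big),\qquad\text{where }\kappa>0,\ \ell>kD.$$
Then for all $\delta,R>0$ there is $L$ such that, for large $t$,
$$\varphi\ge1-\delta\ \text{ and }\ p\le\delta\quad\text{in }B_R\big((2t-kD\ln t-L)e\big).$$
This is uniform in $e$ in the sense of Lemma~\ref{Llow}.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $\varphi(Dt,Dx)$, we may assume $D=1$. Since $\ell>k$, $p$ tends to $0$ for bounded $\xi_e$, and Lemma~\ref{Llow} gives $\varphi(t,(m(t)+L_0)e)\ge c_0>0$ for large $t$. Consider any limit $\varphi_\infty$ of the translates of $\varphi$ by $(t_n,(m(t_n)-L)e_n)$, where $t_n\to+\infty$ and the $e_n$ are among the directions considered. It is an entire solution of the equation in \eqref{KPP}, with $\varphi_\infty(-(L+L_0)/2,0)\ge c_0$. By the gradient bound, it is at least $c_0/2$ on a fixed ball at that time. The hair trigger effect \cite{AW} then gives $\varphi_\infty(0,\cdot)\ge1-\delta/2$ in $B_R$, if $L$ is large enough, independently of the limit.
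\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}

\subsection{Proof of Theorem \ref{T1}}

In a direction where the speeds agree, the preceding estimates control the solution only in a thin layer. The next lemma shows that this layer protects a region of linear size behind it.

\begin{lemma}\label{Llayer}
Let $e\in\Sp$, let $\gamma(x)$ be either $|x|$ or $x\cdot e$, and let $\mathbf s\in\{(1,0),(0,1)\}$. Let $O$ be a neighborhood of $2e$. Suppose that for each $\delta>0$ there is a continuous function $R_\delta(t)=2t+o(t)$ such that, for large $t$,
$$|(u,v)-\mathbf s|\le\delta\quad\text{if }\gamma(x)=R_\delta(t)\text{ and }x/t\in O.$$
Then $(u,v)\to\mathbf s$ in $O'\cap\{\gamma<2\}$ for a neighborhood $O'$ of $2e$. Suppose also that, for each $\delta$, the species absent from $\mathbf s$ tends to $0$ uniformly on $\{\gamma(x)\ge R_\delta(t),\ x/t\in O\}$. Then it tends to $0$ in all of $O'$.
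\end{lemma}

\begin{proof}
Fix $c\in(c_{uv},2)$. Given $\eps$, take $\delta$ and $R$ from Lemma~\ref{Lcone}, and let $\Omega=\{t>1,\ \gamma(x)<R_\delta(t)\}$. If $(t_0,x_0)\in\Omega$ and $(t,x)\in\Gamma\cap\ov\Omega$, then $\gamma(x_0)\le R_\delta(t)+R+c(t_0-t)$. Hence
$$(2-c)(t_0-t)\le2t_0-\gamma(x_0)+o(t_0).$$
So there is an open neighborhood $O'\subset O$ of $2e$, independent of $\eps$, such that $t\ge t_0/2$ and $x/t\in O$ whenever $x_0/t_0\in O'$ and $t_0$ is large. Lemma~\ref{Lcone}(i) then gives $|(u,v)(t_0,x_0)-\mathbf s|\le\eps$. Both claims follow.
\end{proof}

We say that a direction $e$ is \emph{won by $u$} in either of the following cases:
\begin{itemize}
\item $w_u(e)>w_v(e)$;
\item $w_u(e)=w_v(e)=2$, and $(u,v)\to(1,0)$ in $O\cap\W_u$ for a neighborhood $O$ of $2e$.
\end{itemize}
Directions won by $v$ are defined symmetrically.

\begin{lemma}\label{Lglobal}
{\rm(i)} If all directions of $E$ are won by $u$, then $(u,v)\to(1,0)$ in $\cS(E)$.

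{\rm(ii)} If $E\subset\{w_u\ge w_v\}$ and all directions outside $E$ are won by $v$, then $(u,v)\to(0,1)$ in $\W_v\setminus\ov{\cS(E)}$.
\end{lemma}

\begin{proof}
(i) By \eqref{rho} and comparison, the hypothesis of Lemma~\ref{Lcone}(ii) holds at one time $t_0$ for all $x_0\in U_\rho$. With \eqref{near}, this gives the convergence in $\cC_U+B_{c_{uv}}$.

Now let $e\in E\setminus\cU(U)$ and $z\in\cK(w_u(e)e)$. There are $\tau\in(0,1)$ and $c<c_{uv}$ such that $|z-\tau c'e|<(1-\tau)c$ for all $c'$ close to $w_u(e)$. If $c'<w_u(e)$ is close enough, then $(u,v)\to(1,0)$ at $c'e$, either by definition or by \eqref{super} and Lemma~\ref{Locc}. Lemma~\ref{Lcone}(ii), applied from $(\tau t,\tau tc'e)$, gives the convergence at $z$.

(ii) Write $\cS=\cS(E)$ and let $z\in\W_v\setminus\ov\cS$. By \eqref{super} and Lemma~\ref{Locc}, the convergence holds in $\W_v\setminus\ov{\W_u}$, so we assume $z\in\ov{\W_u}$. Put
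$$\gamma(x)=\max\big\{\dist(x,\cC_V),\tfrac12\dist(x,\cC_U)\big\}.$$
Then $\gamma(z)<2$. Choose $c$ with $0<c-c_{uv}<\dist(z,\cS)$, and consider the compact set
$$\Gamma_0=\{(\tau,x):\ 0\le\tau\le1,\ |x-z|\le c(1-\tau),\ \gamma(x)\le2\tau\}.$$
On $\Gamma_0$ we have $\tau>0$, since otherwise $x\in\cC_U$ and $\dist(z,\cS)\le c-c_{uv}$. By \eqref{geo}, the same contradiction follows from $x/\tau\in\ov\cS$. Thus $Z=\{x/\tau:(\tau,x)\in\Gamma_0\}$ is compact and disjoint from $\ov\cS$.

A point $z'\in Z$ with $\gamma(z')=2$ has the form $z'=\min\{w_v(e),2w_u(e)\}\,e$. If $e\in E$, then $|z'|\le w_u(e)$ and $z'\in\ov\cS$, which is impossible. So $e$ is won by $v$. Then either $z'\notin\ov{\W_u}$, or $w_u(e)=w_v(e)=2$ and $z'=2e$. In both cases $(u,v)\to(0,1)$ at the points of $\W_v$ near $z'$. By compactness, there is $\gamma_0\in(\gamma(z),2)$ such that $(u,v)\to(0,1)$ in $Z\cap\{\gamma=\gamma_0\}$.

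Let $\Omega=\{t>1,\ \gamma(x)<\gamma_0t\}$, $t_n\to+\infty$ and $x_n/t_n\to z$. Let $\Gamma_n$ be the cone of Lemma~\ref{Lcone}(i) at $(t_n,x_n)$. For $(s_n,x_n')\in\Gamma_n\cap\partial\Omega$, all limit points of $(s_n,x_n')/t_n$ lie in $\Gamma_0$. Hence $s_n\to+\infty$, and all limit points of $x_n'/s_n$ lie in $Z\cap\{\gamma=\gamma_0\}$. So $(u,v)$ tends to $(0,1)$ uniformly on $\Gamma_n\cap\partial\Omega$, and Lemma~\ref{Lcone}(i) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $d>1$ and $e\in\cP_U$. The function $u(dt,dx)$ is a subsolution of \eqref{KPP} with $W=U/d$. By \eqref{polar} and Lemma~\ref{Lup},
\begin{equation}\label{ud}
u\le C\exp\Big(-\frac1{2d}\big(|x|-2t+kd\ln t\big)\Big)
\end{equation}
for large $t$ and $x/|x|$ near $e$. Apply Lemma~\ref{Lwin} to $v$, with $D=1$, $p=bu$ and $\ell=kd$, in all directions near $e$. Together with \eqref{ud}, it verifies both hypotheses of Lemma~\ref{Llayer} for $\mathbf s=(0,1)$, $\gamma=|x|$ and $R_\delta=m(t)-L$. Hence $u\to0$ near $2e$. Since $w_v(e)\ge2=w_u(e)$, Lemma~\ref{Locc} shows that $e$ is won by $v$.

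If $d<1$ and $e\in\cP_V$, then $v\le Ce^{-\xi/2}$ in directions near $e$. The same argument, with $\varphi=u$, $D=d$, $p=av$ and $\ell=k$, shows that $v\to0$ near $2e$ and that $e$ is won by $u$.

Lemma~\ref{Lglobal} now gives \eqref{main} for every $d$. A point $z\notin\ov{\cS(E_+)}$ at which $u\to0$ does not follow from \eqref{main} or \eqref{super} has the form $z=ce$, with $w_v(e)\le c\le w_u(e)$ and $e\notin E_+$. Then $d>1$, $e\in\cP_U$ and $z=2e$, a case treated above. This proves all the claims on $u$.

Finally assume \eqref{H}. We know that $v\to0$ in $\cS_u$ and outside $\ov{\W_v}$. Let $z=ce\in\ov{\W_v}\setminus(\cS_u\cup\ov{\cS_v})$. By \eqref{geo}, $c'e\in\cS_v$ for $c<c'<w_v(e)$, so necessarily $c=w_v(e)$. If $e'\notin E_+$ and $w_v(e')<\infty$, then $u\to0$ near $w_v(e')e'$, so this point lies in $\ov{\cS_v}$. By continuity of $w_v$, it follows that $e\in{\rm int}(E_+)$. If moreover $e\in E_-$, then $z\notin\cS_u$ rules out $w_u(e)>w_v(e)$. So $d<1$, $e\in\cP_V$, and $v\to0$ at $z=2e$.
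\end{proof}

Let $\theta_U(e)$ be the angular distance from $e$ to $\cU(U)$, equal to $+\infty$ if this set is empty. Define $\theta_V$ likewise. Then $\cP_U=\{\theta_U>\pi/2\}$ and
\begin{equation}\label{theta}
\{w_u>w_v\}=\{\theta_U<\min(\theta_V,\tfrac\pi2)\},\qquad\{w_u\ge w_v\}=\{\min(\theta_U,\tfrac\pi2)\le\theta_V\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{C1}]
It suffices to show $E_+\subset\ov{E_-}$, which is clear in case (i). In the other cases let $e\in E_+$.

Suppose $\theta_U(e)\le\pi/2$, so that $\theta_U(e)\le\theta_V(e)$. Let $\nu\in\cU(U)$ be nearest to $e$. If $e=\nu$, then $e\in E_-$. Otherwise let $e'\ne e$ lie on the arc from $e$ to $\nu$. The closed cap centered at $e'$ with $\nu$ on its boundary lies, apart from $\nu$, in the open cap of radius $\theta_U(e)$ about $e$. So it misses $\cU(V)$, and $e'\in E_-$ by \eqref{theta}.

If $\theta_U(e)>\pi/2$, then $d<1$ and $\theta_V(e)\ge\pi/2$. By (iii) there is $e_0\in\cP_V$, and the direction of $e+\eps e_0$ belongs to $\cP_V\subset E_-$ for small $\eps>0$.

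For bounded supports, $E_\pm=\Sp$ if $d<1$, and $E_\pm=\emptyset$ if $d>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
(i) Here $\{w_u\ge w_v\}=\{e_1\}$. Lemma~\ref{Lup} in dimension one gives $v\le C\exp(-\frac12(x_1-2t+\frac32\ln t))$ for large $t$. If $kd<3/2$, Lemma~\ref{Lwin} applies to $u$ in the direction $e_1$. Lemma~\ref{Lcone}(ii) then gives $(u,v)\to(1,0)$ in $\cK(2e_1)=\cS(E_+)$, and Theorem~\ref{T1} gives $u\to0$ outside its closure.

If $kd>3/2$, let $p(t,x_1)=b\sup_{x'}u(t,x_1,x')$. Then $v\ge\varphi(t,x_1)$, where
$$\varphi_t=\varphi_{x_1x_1}+\varphi(1-\varphi-p),\qquad\varphi(0,\cdot)=\1_{(-\infty,-L)}.$$
Estimate \eqref{ud} holds for any $d$, here in all directions. So Lemma~\ref{Lwin} in dimension one applies to $\varphi$, with $\ell=(N+2)d/2>3/2$. Lemma~\ref{Llayer} with $\gamma=x_1$ gives $u\to0$ near $2e_1$. By Lemma~\ref{Locc}, all directions are won by $v$. Since $\ov{\W_u}\setminus\W_v=\{2e_1\}$, Lemma~\ref{Lglobal} with $E=\emptyset$ gives the result.

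(ii) Now $u\le C\exp(-\frac1{2d}(x_1-2t+\frac{3d}2\ln t))$, and Lemma~\ref{Lwin} applies to $v$ with $\ell=3d/2>k$.
\end{proof}

\subsection{Proofs of Theorems \ref{T3} and \ref{T4}}

Here $d=r=1$. The separatrix of the kinetic system is then a straight line, which suggests the unknowns $\sigma=u+v$ and $\omega=(b-1)u-(a-1)v$. A direct computation gives
\begin{equation}\label{so}
\omega_t-\Delta\omega=(1-\sigma)\omega,\qquad\sigma_t-\Delta\sigma=(1-\sigma)\sigma-(a+b-2)uv.
\end{equation}
Let $\varphi_0$ solve \eqref{KPP} with $W=B_\rho$. Since $\sigma_t-\Delta\sigma\ge\sigma(1-(a+b)\sigma)$,
\begin{equation}\label{sig}
\sigma(t,x)\ge\frac{\varphi_0(t,x-x_0)}{a+b}\qquad\text{if }B_\rho(x_0)\subset U\cup V.
\end{equation}
By \eqref{gartner} and Harnack's inequality, there is $\eta>0$ such that $\sigma\ge\eta$ for $\xi\le0$ and large $t$.

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $e\in\cP$. The bounds of Lemma~\ref{Lup} hold for $u$ and $v$ in a cone around $e$.

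\emph{Step 1: existence of the amplitudes.} We use the Appell transform. Put $\tau=-1/t$, $q=x/t$ and $F(\tau,q)=(u/G)(t,x)$. Then $F$ is bounded near $(0,2e)$. For $|q|\ge2$ we have $\xi\ge k\ln t$, so \eqref{L} and \eqref{up} give
$$|F_\tau-\Delta_qF|=t^2(u+av)F\le Ct(1+\xi)^2e^{-\xi}\le C.$$
On $|q|=2$ we have $F\le Ct^{-1}\ln t\le C|\tau|^{9/10}$.

Cut off the trace of $F$ on $|q|=2$ near $(0,2e)$. By a partition of unity, write it as $\sum_{j\ge1}g_j$, where $g_j$ is supported in $4^{-j}\le|\tau|\le4^{2-j}$ and $|g_j|\le C2^{-9j/5}$. Let $F_j$ be the bounded solution of the heat equation in $|q|>2$ with boundary value $g_j$, vanishing for $\tau\le-4^{2-j}$. Then $|F_j|\le C2^{-9j/5}$, and $F_j$ vanishes on $|q|=2$ for $\tau\ge-4^{-j}$. The interior and boundary estimates \cite{Lie} at scale $2^{-j}$ give
$$|\nabla F_j|\le C2^{-4j/5},\qquad[\nabla F_j]_{C^{1/4,1/2}}\le C2^{-3j/10}\qquad\text{on }\{-4^{-j-1}\le\tau\le0,\ |q|\ge2\}.$$
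Near $(0,2e)$, the remainder $F_0=F-\sum_{j\ge1}F_j$ is bounded, solves the heat equation with a bounded source, and vanishes on $|q|=2$. By the boundary $L^p$ estimates, $\nabla F_0\in C^{1/4,1/2}$ there, up to $\tau=0$.

Thus $A(e')=\sum_{j\ge0}e'\cdot\nabla F_j(0,2e')$ converges uniformly and is continuous near $e$. To expand $F$, use the H\"older bounds for $j=0$ and for $4^{-j-1}\ge|\tau|$. For the other $j$, use the bounds on $|F_j|$ and $|\nabla F_j(0,\cdot)|$. For small $s>0$ this gives
$$|F(\tau,(2+s)e')-A(e')s|\le C\big(s^{3/2}+s|\tau|^{1/4}+|\tau|^{9/10}\big).$$
For $s=t^{-2/3}$ the right side is $o(s)$. Since $G\sim t^{1-k}\exp(-t^{1/3})$ on $y=t^{1/3}$, the limit $A_u=A$ exists. The proof for $v$ is the same.

As $u,v\le Ce^{-\xi_e/2}$, Lemma~\ref{Llow} applies to both species. It shows that $A_u(e),A_v(e)>0$, and that both are bounded below at $(t,(m(t)+L_0)e)$. So neither tends to $0$ at $2e$.

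\emph{Step 2: the sign of $\Lambda$ selects the winner.} Suppose $\Lambda(e)>0$. Choose $\lambda>0$ with $\Lambda>\lambda(A_u+A_v)$ near $e$, and let $f=(\lambda\sigma-\omega)/G$. In a cone around $e$, $f$ is bounded, $\cL f+\sigma f\le0$ by \eqref{so}, and $f\le0$ on $y=t^{1/3}$ by Step 1. Lemma~\ref{Llin}(ii) gives, in a smaller cone,
\begin{equation}\label{sign}
(\lambda\sigma-\omega)^+\to0\quad\text{as $t\to+\infty$, uniformly for bounded }\xi.
\end{equation}

Fix a still smaller cone. We claim that for each $\delta>0$ there is $L$ such that $|(u,v)-(1,0)|\le\delta$ in this cone on $\xi=-L$, for large $t$. Otherwise the inequality fails at points $(t_n,x_n)$ with $\xi=-n$. By \eqref{sign}, we can take $t_n$ so large that the translates by $(t_n,x_n)$ converge, along a subsequence, to an entire solution with $\sigma\ge\eta$ and $\omega\ge\lambda\sigma$ everywhere. For this solution $v\le\frac{b-1}{a-1}u$ and
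$$v_t-\Delta v=(1-u-av)v-\omega v\le(1-u-av-\lambda\eta)v.$$
So $e^{\lambda\eta t}v$ is a subsolution of the linear equation satisfied by $u$. Hence $v(t,\cdot)\le\frac{b-1}{a-1}e^{-\lambda\eta(t-s)}u(t,\cdot)$ for all $s<t$, which forces $v\equiv0$. Then $u\ge\eta$ gives $u\equiv1$, a contradiction.

Near $2e$, both $\W_u$ and $\W_v$ coincide with $B_2$. The claim and Lemma~\ref{Llayer} therefore show that $e$ is won by $u$. Symmetrically, $e$ is won by $v$ if $\Lambda(e)<0$. Lemma~\ref{Lglobal} completes the proof.
\end{proof}

Sums of nonnegative solutions of \eqref{KPP} are supersolutions. Applying Lemmas~\ref{Lup} and \ref{Llow} to $\varphi_0$, and using \eqref{sig}, we obtain for $e\in\cP$
\begin{align}
A_u(e)&\le C\sum_{i=1}^n\exp(x_i\cdot e)&&\text{if }U\subset\bigcup_{i=1}^nB_\rho(x_i),\label{Aup}\\
A_u(e)+A_v(e)&\ge c\exp(x_0\cdot e)&&\text{if }B_\rho(x_0)\subset U\cup V.\label{Alow}
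\end{align}
The constants $c,C>0$ do not depend on $U$, $V$ or $e$. The analogue of \eqref{Aup} holds for $v$.

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Let $(u,v)$ and $(u',v')$ correspond to $s<s'$. Then $u'\ge u$ and $v'\le v$. If $U_{s'}\setminus U_s$ has positive measure, $\varphi=u'-u$ is positive and
$$\varphi_t-\Delta\varphi\ge\varphi(1-u-u'-av').$$
Lemmas~\ref{Lup} and \ref{Llow} give $A_{u'}>A_u$ on $\cP$. In the other case, $A_{v'}<A_v$ in the same way. So $\Lambda_s(e)$ is strictly increasing in $s$.

Take a countable base of caps in $\cP$, with closures in $\cP$. For each such closure $K$, $\max_K\Lambda_s$ vanishes for at most one $s$. If $s$ is none of these values, every zero of $\Lambda_s$ is a limit of points where $\Lambda_s>0$. Since $V_s$ is bounded,
$$\widetilde E_-=\{\theta_U<\tfrac\pi2\}\cup\{\Lambda_s>0\},\qquad\widetilde E_+=\{\theta_U\le\tfrac\pi2\}\cup\{\Lambda_s\ge0\}.$$
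The first set is then dense in the second, so $\cS(\widetilde E_-)=\cS(\widetilde E_+)$.

(ii) We may assume $\eps<\pi/2$. Choose $\mu>1$ with $\mu\cos\eps<1$. For large $L$, the sets $U=\mu LK+B_{2\rho}$ and $V_s=B_{L-s}$, $0\le s\le1$, form admissible pairs. By \eqref{Aup} and \eqref{Alow},
\begin{align*}
A_u+A_v&\ge c\exp(\mu L),&A_v&\le CL^N\exp(L)&&\text{on }K,\\
A_u+A_v&\ge c\exp(L),&A_u&\le CL^N\exp(\mu L\cos\eps)&&\text{at angular distance}\ge\eps\text{ from }K.
\end{align*}
For large $L$, $\Lambda_s$ is therefore positive on the first set and negative on the second. It remains to choose $s$ by (i).

(iii) By symmetry $\Lambda$ depends only on $e\cdot e_1$. By \eqref{Aup} and \eqref{Alow}, $\Lambda(e_1)>0>\Lambda(-e_1)$ for large $L$. Let $e\cdot e_1>e'\cdot e_1$, and let $(u^*,v^*)$ be the reflection of $(u,v)$ across $(e-e')^\perp$. Comparison in the half-space $\{x\cdot(e-e')>0\}$, which contains $e$ and $e_1$, gives $u>u^*$ and $v\le v^*$ there. As in (i), Lemma~\ref{Llow} applied to $u-u^*$ gives $\Lambda(e)>\Lambda(e')$. So $\Lambda$ is strictly increasing in $e\cdot e_1$, and Theorem~\ref{T3} applies.
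\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Sufficiency is part of Theorem~\ref{T1}, so assume that \eqref{H} fails. For nonempty subsets $Z,Z'$ of the lattice $10\rho\mathbb Z^N$, consider the disjoint supports
$$U=Z+B_{2\rho},\qquad V=Z'+5\rho e_1+B_\rho.$$
For $M\subset\R^N$, let $[M]$ be the set of lattice points within distance $10\rho\sqrt N$ of $M\cup\{0\}$. If $Z$ and $Z'$ agree with $[\R^+X]$ and $[\R^+Y]$ outside a bounded set, then $(U,V)$ is admissible with unbounded directions $X$ and $Y$.

\medskip
\noindent\emph{Case 1: $d=1$ and there is $e\in E_+\cap\cP_U$.} By \eqref{theta}, $\nu\cdot e\le0$ for all $\nu\in Y$. Take
$$Z=[\R^+X],\qquad Z'=\{x_0\}\cup\big[\{x-\sqrt{|x|}\,e:\ x\in\R^+Y\}\big],$$
where $x_0$ is a lattice point. This pair is admissible with directions $X$ and $Y$, and the series $\sum_{x\in Z'}\exp(x\cdot e/2)$ converges. Bounding $v$ by a sum of translates of $\varphi_0$ and using Lemma~\ref{Lup}, we get $v\le Ce^{-\xi_e/2}$ for large $t$. By Lemma~\ref{Llow}, $u$ does not tend to $0$ at $2e$.

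Now consider the pair given by $Z$ and $\{x_0\}$, for which $e\in\cP$. By \eqref{up}, $A_u(e)$ is bounded independently of $x_0$. By \eqref{Alow}, $\Lambda(e)<0$ once $x_0\cdot e$ is large, so $e$ is won by $v$ for this pair. By comparison and \eqref{super}, the solution given by $Z$ and $Z'$ satisfies $u\to0$ in $O\setminus\partial B_2$, for an open neighborhood $O$ of $2e$. A spreading set of $u$ would be disjoint from $O$. This would force $u\to0$ at $2e$, so there is none.

\medskip
\noindent\emph{Case 2: $d<1$, or $E_+\cap\cP_U=\emptyset$.} This covers all remaining situations. Since $\cS(E_-)$ is the interior of its closure, there are $e\in E_+\setminus(E_-\cup X)$ and a closed ball
$$K\subset\cK(w_u(e)e)\setminus\ov{\cS(E_-)}.$$
We have $w_u(e)=w_v(e)$, and hence $K\subset\W_v$, because $c_{uv}<2$. We show that arbitrarily small perturbations of $(X,Y)$ produce either limit on $K$.

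\emph{The limit $(0,1)$.} Replace $Y$ by its closed $\eps$-neighborhood. This leaves $w_u$ unchanged, enlarges $\W_v$, and replaces $\theta_V$ by $(\theta_V-\eps)^+$. Let $e'\notin X$ belong to the new set $E_+$. In terms of the original data, \eqref{theta} gives $e'\in E_+$ and $\min(\theta_U(e'),\pi/2)<\theta_V(e')$. If $d<1$, this means $e'\in E_-$. Otherwise $\theta_U(e')\le\pi/2$, and moving $e'$ toward $X$ shows that $e'\in\ov{E_-}$. So the new $\cS(E_+)$ is contained in the original $\cS(E_-)$. By Theorem~\ref{T1}, $(u,v)\to(0,1)$ in $K$ for every admissible pair with the new directions.

\emph{The limit $(1,0)$.} If $\theta_U(e)\le\pi/2$, replace $X$ by its closed $\eps$-neighborhood. Otherwise $d<1$ and $\theta_V(e)\ge\pi/2$, and we replace $Y$ by the set of directions of $Y-\eps e$. In both cases $e$ belongs to the new $E_-$, and $w_u(e)$ has not decreased. By \eqref{geo} and Theorem~\ref{T1}, $(u,v)\to(1,0)$ in $K$ for every admissible pair with the new directions.

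Let $(X_n,Y_n)$ be these two perturbations in turn, with $\eps=1/(n+1)$, and let $\mathbf s_n$ be the corresponding limits. We choose radii $0=R_1<R_2<\cdots$ by induction, and let $Z$, $Z'$ agree with $[\R^+X_n]$, $[\R^+Y_n]$ on $\{R_n\le|x|<R_{n+1}\}$.

Suppose that $R_1,\dots,R_n$ are chosen, and take $R_{n+1}=\infty$ provisionally. The resulting pair is admissible with directions $X_n$, $Y_n$. So there is $t_n\ge n$ such that $|(u,v)(t_n,\cdot)-\mathbf s_n|\le1/n$ on $t_nK$. The reaction terms are Lipschitz on $[0,1]^2$, so by the Gaussian bounds a change of the data outside a large enough ball alters the solution there by at most $1/n$. Choose a finite $R_{n+1}\ge2R_n+1$ accordingly.

The widths of the annuli tend to infinity, and $(X_n,Y_n)\to(X,Y)$ in the Hausdorff distance. For the final pair, it follows that $\dist(\tau\nu,U_\rho)=o(\tau)$ for $\nu\in X$, and that every $\nu\notin X$ is a bounded direction of $U$. The same holds for $V$ and $Y$, with $\alpha=\rho/2$. Thus this pair is admissible with directions $X$ and $Y$. Its solution satisfies $|(u,v)(t_n,\cdot)-\mathbf s_n|\le2/n$ on $t_nK$ for all $n$. In particular neither species has a spreading set. \qed

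\begin{thebibliography}{99}
\bibitem{AW} D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.
\bibitem{BG} H. Bao, H. Guo, Asymptotic speeds of spreading for the Lotka-Volterra system with strong competition in $\R^N$, arXiv:2411.13781.
\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc. 44 (1983).
\bibitem{Car} C. Carr\`ere, Spreading speeds for a two-species competition-diffusion system, J. Differential Equations 264 (2018), 2133--2156.
\bibitem{Du} A. Ducrot, On the large time behaviour of the multi-dimensional Fisher-KPP equation with compactly supported initial data, Nonlinearity 28 (2015), 1043--1076.
\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.
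\bibitem{Gar} R. A. Gardner, Existence and stability of travelling wave solutions of competition models: a degree theoretic approach, J. Differential Equations 44 (1982), 343--364.
\bibitem{Ga} J. G\"artner, Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities, Math. Nachr. 105 (1982), 317--351.
\bibitem{G} H. Guo, Spreading dynamics for the Lotka-Volterra system with general initial supports: the strong competition, arXiv:2602.21537.
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, Netw. Heterog. Media 8 (2013), 275--289.
\bibitem{HR} F. Hamel, L. Rossi, Spreading speeds and spreading sets of reaction-diffusion equations, arXiv:2105.08344.
\bibitem{Kan} Y. Kan-on, Parameter dependence of propagation speed of travelling waves for competition-diffusion equations, SIAM J. Math. Anal. 26 (1995), 340--363.
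\bibitem{KL} G. Kordzakhia, S. P. Lalley, A two-species competition model on $\mathbb Z^d$, Stochastic Process. Appl. 115 (2005), 781--796.
\bibitem{Lie} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.
\bibitem{NRR} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, Convergence to a single wave in the Fisher-KPP equation, Chin. Ann. Math. Ser. B 38 (2017), 629--646.
\bibitem{PWZ} R. Peng, C.-H. Wu, M. Zhou, Sharp estimates for the spreading speeds of the Lotka-Volterra diffusion system with strong competition, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 38 (2021), 507--547.
\bibitem{RRR} J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher-KPP equations, Discrete Contin. Dyn. Syst. 39 (2019), 7265--7290.
\end{thebibliography}
\end{document}
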